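\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm,bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title[The ED degree of a neurovariety via B\'ezout's theorem]
{The Euclidean distance degree of a quadratic neurovariety via B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

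\begin{abstract}
Kubjas, Li and Wiesmann used Chern--Mather classes to show that the neurovariety of the quadratic network with widths $(2,2,k)$, $k\geq3$, has generic Euclidean distance degree $8k^2-12k+3$, and that this number bounds the learning degree. We derive the formula from B\'ezout's theorem for plane curves. The critical points correspond to those of one rational function on $\P^2$. The numerator of its gradient has $16k^2-12k+3$ zeros, and we discard $2k^2$ points of multiplicity four. The same function shows that the learning degree equals three.
\end{abstract}

\maketitle

\section{Introduction}

Training a polynomial neural network with the squared error is a nearest point problem. The functions that the network represents are Zariski dense in an algebraic variety, its neurovariety, and the training data determine a target and a metric. The number of complex critical points for general data is the learning degree. The corresponding number for a metric with general weights is the generic Euclidean distance (ED) degree. For the quadratic network with two inputs, two hidden neurons and $k$ outputs, Kubjas, Li and Wiesmann \cite[Theorem 6.5]{KLW} found the generic ED degree $8k^2-12k+3$ and deduced that the learning degree is at most this number.

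The existing derivations specialize general formulas from intersection theory. The proof in \cite{KLW} expresses the ED degree through Chern--Mather classes, inserts Zhang's formula for these classes on determinantal varieties, and evaluates an alternating double sum. A shorter route passes to the dual variety $\P^{k-1}\times\P^2$, which is smooth. It uses the theorem that the generic ED degree is the sum of the polar degrees and the expression of that sum in Chern classes \cite[Theorems 5.4 and 5.8]{DHOST}, and it also ends in an alternating sum. See \cite{OSS,KMQS} for this approach and \cite{HS} for its toric version. Recently, Graziani \cite{Gra} recovered the formula within a much larger family, using Chern classes on a birational model of the conormal variety.

In this paper, we count the solutions of the critical equations directly. In \S\ref{sec:background}, we identify the neurovariety and list the three textbook facts that we use. In \S\ref{sec:plane}, we reduce the critical equations to two unknowns. In \S\ref{sec:count}, we count their solutions, and in \S\ref{sec:learning}, we determine the learning degree.

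\textbf{Main contributions.} We give an elementary proof of \cite[Theorem 6.5]{KLW}, stated below as Theorem~\ref{thm:main}. It needs no characteristic classes, polar degrees, duality theorem or binomial identities. The formula arises as
\[
    8k^2-12k+3=(4k-1)^2-(4k-2)-4\cdot 2k^2 .
\]
Two plane curves of degree $4k-1$ meet $4k-2$ times at infinity and four times at each of $2k^2$ explicit points, and their remaining intersections are the critical points. For $k=2$, the formula stated in \cite{KLW} needs a correction, which was noticed in \cite{Gra}; see Remark~\ref{rem:k2}.

Our contribution is this count; the tools that go into it are known. The equations \eqref{eq:lagrange} and the dimension argument for them follow \cite{DHOST,OSS}. Eliminating a low-rank matrix in favor of its kernel is a standard numerical method \cite{MMH}. Lemma~\ref{lem:darboux} is the classical count of singular points of a plane foliation, which goes back to Darboux \cite{Dar}. Subtracting spurious intersections from a B\'ezout number is a familiar way to compute maximum likelihood degrees, see \cite{CMR}. The argument in \S\ref{sec:learning} is a form of the Eckart--Young theorem, see \cite[Example 2.3]{DHOST} and, for linear networks, \cite{TKB}.

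\section{Background}\label{sec:background}

Let $k\geq2$. The \emph{polynomial neural network} with widths $(2,2,k)$ and activation degree two is the map
\[
    \R^2\to\R^k,\qquad \xi\mapsto W_2\,\rho(W_1\xi),
\]
where $W_1\in\R^{2\times2}$, $W_2\in\R^{k\times2}$, and $\rho$ squares each coordinate. We write this map as $\xi\mapsto X\,m(\xi)$, where $m(\xi)=(\xi_1^2,\xi_1\xi_2,\xi_2^2)^T$ and $X$ is a $k\times3$ matrix. The \emph{neurovariety} $\V_k=\V_{(2,2,k),2}$ is the Zariski closure in $\C^{k\times3}$ of the set of these matrices.

\begin{lemma}\label{lem:variety}
    The neurovariety $\V_k$ consists of the matrices of rank at most two.
\end{lemma}

\begin{proof}
    Real weights are Zariski dense among complex ones, so we may allow complex weights. We then obtain exactly the matrices whose rows, viewed as binary quadrics, lie in the span of two squares. These have rank at most two. Conversely, the matrices of rank at most two form an irreducible variety. The row space of a general one is a line in $\P^2$ meeting the conic of squares in two distinct points, so it is spanned by two squares.
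\end{proof}

Throughout, \emph{general} means outside a proper Zariski closed subset. Critical points on $\V_k$ are complex and are required to be regular points of $\V_k$.

\begin{definition}
    Fix weights $\lambda_{ij}>0$. The \emph{weighted ED degree} of $\V_k$ is the number of critical points on $\V_k$ of $\sum_{i,j}\lambda_{ij}(x_{ij}-u_{ij})^2$ for a general matrix $U=(u_{ij})$. Its value for general weights is the \emph{generic ED degree}.
\end{definition}

\begin{definition}
    The \emph{learning degree} is the number of critical points on $\V_k$ of the loss $\frac1N\sum_{j=1}^N\|X\,m(\xi^{(j)})-\eta^{(j)}\|^2$, regarded as a polynomial in $X$, for $N\geq3$ general training samples $(\xi^{(j)},\eta^{(j)})\in\R^2\times\R^k$.
\end{definition}

With fewer than three samples, the loss vanishes at infinitely many regular points, so the degree is undefined. We use the following textbook facts.
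\begin{enumerate}
    \item[(F1)] For $k\geq3$, the regular points of $\{X\in\C^{k\times 3}:\rk X\leq2\}$ are the matrices of rank two. If $\ker X=\C v$, the tangent space at $X$ is $\{Y:Yv\in\im X\}$ \cite[Example 14.16]{Harris}. Hence the normal space is $\{tv^T: t\in\C^k,\ X^Tt=0\}$.
    \item[(F2)] For a morphism of smooth complex varieties, a general point of the target is a regular value \cite[Corollary III.10.7]{Hartshorne}. Applied to the projection $\{G=0\}\ni(v,U)\mapsto U$, this shows that if a morphism $G(v,U)$ to $\C^2$ is a submersion, then $0$ is a regular value of $G(\cdot,U)$ for general $U$.
    \item[(F3)] Plane projective curves of degrees $n$ and $n'$ with finitely many common points meet $nn'$ times, counted with multiplicity. If their local equations at a point begin with coprime quadratic forms, the multiplicity there is four \cite[\S3.3 and \S5.3]{Fulton}.
\end{enumerate}

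\section{Optimization}\label{sec:optimization}

\begin{theorem}\label{thm:main}
    Let $k\geq3$.
    \begin{enumerate}
        \item The generic ED degree of $\V_k$ is $8k^2-12k+3$. The weighted ED degree has this value whenever all $2\times2$ and $3\times3$ minors of the matrix $(1/\lambda_{ij})$ are non-zero.
        \item The learning degree is three, and in particular at most $8k^2-12k+3$. The three critical points of the loss are real.
    \end{enumerate}
\end{theorem}

\begin{remark}\label{rem:k2}
    For $k=2$, Lemma~\ref{lem:variety} gives $\V_2=\C^{2\times3}$. Both objective functions are quadratic with positive definite Hessian, so both degrees equal one. Thus the bound on the learning degree in \cite[Theorem 6.5]{KLW} also holds for $k=2$, but the value $11$ given there for the generic ED degree must be replaced by $1$.
\end{remark}

\subsection{Reduction to the plane}\label{sec:plane}

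We treat both objective functions at once. Let $k\geq3$, and write $x_i,u_i\in\C^3$ for the rows of $X$ and $U$, regarded as column vectors. Fix real symmetric positive definite $3\times3$ matrices $A_1,\dots,A_k$ and put
\[
    D(X)=\sum_{i=1}^k(x_i-u_i)^TA_i^{-1}(x_i-u_i).
\]
By (F1), a matrix $X$ of rank two is a critical point of $D$ on $\V_k$ if and only if there are $t\in\C^k$ and $v\in\C^3\setminus\{0\}$ with
\begin{equation}\label{eq:lagrange}
    u_i=x_i+t_iA_iv\quad(i=1,\dots,k),\qquad Xv=0,\qquad X^Tt=0.
\end{equation}
Define
\[
    \ell_i(v)=u_i^Tv,\qquad q_i(v)=v^TA_iv,\qquad Q=q_1\cdots q_k,\qquad
    f=\sum_{i=1}^k\frac{\ell_i^2}{q_i}.
\]
Since $f$ is homogeneous of degree zero, it is a function on $\P^2\setminus\{Q=0\}$.

\begin{lemma}\label{lem:reduction}
    For general $U$, the following statements hold.
    \begin{enumerate}
        \item[(a)] Every solution of \eqref{eq:lagrange} has $\rk X=2$ and $Q(v)\neq0$.
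        \item[(b)] The map $X\mapsto\ker X$ is a bijection from the critical points of $D$ on $\V_k$ to the critical points of $f$.
        \item[(c)] The critical points of $f$ are non-degenerate, hence finite in number.
    \end{enumerate}
    Moreover, \textup{(b)} holds for every $U$ that satisfies \textup{(a)}.
\end{lemma}

\begin{proof}
    (a) We may assume $\rk U=3$, which forces $t\neq0$. The rank-one matrices $tv^T$ form an irreducible variety of dimension $k+2$. For each of them, the matrices $X$ with $Xv=0$ and $X^Tt=0$ form the vector space $\operatorname{Hom}(\C^3/\C v,\,t^\perp)$ of dimension $2(k-1)$. So the pairs $(X,tv^T)$ form a vector bundle, irreducible of dimension $3k$. As $k-1\geq2$, the pairs with $\rk X\leq1$ or $Q(v)=0$ form a proper closed subset. The first equation in \eqref{eq:lagrange} expresses $U$ as a linear function of the pair, and the image of this subset has dimension less than $3k$.

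    (b) If $Q(v)\neq0$, the first two conditions in \eqref{eq:lagrange} have the unique solution
    \begin{equation}\label{eq:solve}
        t_i=\ell_i(v)/q_i(v),\qquad x_i=u_i-t_iA_iv,
    \end{equation}
    and this $X$ depends only on $[v]\in\P^2$. With these values,
    \begin{equation}\label{eq:gradient}
        \nabla(\ell_i^2/q_i)=2t_iu_i-2t_i^2A_iv=2t_ix_i .
    \end{equation}
    Hence $\nabla f=2X^Tt$, and the third condition says that $\nabla f(v)=0$. Thus (a) implies (b).

    (c) By symmetry, it suffices to work in the chart $v_3=1$. If $\rk U=3$ and $Q(v)\neq0$, then some $t_i$ in \eqref{eq:solve} is non-zero. Adding to $u_i$ a vector $w$ with $w^Tv=0$ leaves $t$ unchanged and adds $2t_iw$ to $\nabla f(v)$. Since $w_1$ and $w_2$ are arbitrary, the map $(v,U)\mapsto(\partial f/\partial v_1,\partial f/\partial v_2)$ is a submersion on this open set. Now apply (F2).
\end{proof}

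\subsection{The generic ED degree}\label{sec:count}

By Euler's identity, $v^T\nabla f=0$. For three equations related in this way, B\'ezout's theorem takes the following form. The multiplicity of a common zero is the codimension of the ideal that the equations generate in the local ring.

\begin{lemma}\label{lem:darboux}
    Let $F=(F_1,F_2,F_3)^T$ consist of forms of degree $n\geq1$ with $v^TF=0$. If $F$ has finitely many zeros in $\P^2$, their multiplicities add up to $n^2-(n-1)$.
\end{lemma}

\begin{proof}
    Replacing $F(v)$ by $M^TF(Mv)$ for a suitable invertible matrix $M$, we may assume that $F$ has no zero on the line $v_3=0$. Off this line, the local ideals $(F_1,F_2)$ and $(F_1,F_2,F_3)$ agree. On the line, $F_1=v_2R$ and $F_2=-v_1R$ for a binary form $R$ of degree $n-1$. We have $R\neq0$, since otherwise a zero of $F_3$ on the line would be a zero of $F$. At a root of $R$ on the line, $F_3$ is a unit, so locally $v_3\in(F_1,F_2)$ and $(F_1,F_2)=(v_3,R)$. Hence the curves $F_1=0$ and $F_2=0$ have finitely many common points, and exactly $n-1$ of their $n^2$ intersections lie on the line.
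\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
    Assume the condition on the minors, which holds for general weights. Take $A_i=\operatorname{diag}(1/\lambda_{i1},1/\lambda_{i2},1/\lambda_{i3})$ and let $U$ be general. By Lemma~\ref{lem:reduction}, we have to count the zeros outside $\{Q=0\}$ of
    \begin{equation}\label{eq:F}
        F=Q^2\,\nabla f=\sum_{i=1}^k\bigl(2\ell_iq_i\nabla\ell_i-\ell_i^2\nabla q_i\bigr)\prod_{j\neq i}q_j^2 ,
    \end{equation}
    and these zeros are simple. The entries of $F$ are forms of degree $4k-1$, and $v^TF=0$.

    \smallskip
    \emph{There are $2k^2$ zeros on $\{Q=0\}$.} Consider the smooth conics $C_i=\{q_i=0\}$ and the lines $L_i=\{\ell_i=0\}$. The $q_i$ are linear in $v_1^2,v_2^2,v_3^2$. Since the $3\times3$ minors are non-zero, no three conics meet. Since the $2\times2$ minors are non-zero, for $i\neq j$ the equations $q_i=q_j=0$ determine a single point $(v_1^2:v_2^2:v_3^2)$, which has no zero coordinate. So $C_i$ and $C_j$ meet in four distinct points, hence transversally. As $U$ is general, $L_i$ meets $C_i$ transversally in two points that lie on no other conic.

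    On $C_i$, equation \eqref{eq:F} reads $F=-(\ell_i\prod_{j\neq i}q_j)^2\,\nabla q_i$, and $\nabla q_i\neq0$. So the zeros of $F$ on $\{Q=0\}$ are the points of the sets $C_i\cap C_j$ and $C_i\cap L_i$. Their number is $4\binom k2+2k=2k^2$.

    \smallskip
    \emph{Each of them has multiplicity four.} In a standard affine chart, the entries of $F$ generate the same ideal as the two coefficients of the one-form $Q^2\,\dd f$. We may compute this ideal in any local coordinates and drop unit factors. By (F3), it suffices to show that the two coefficients begin with coprime quadratic forms. Below, dots stand for terms whose coefficients vanish to order at least three.

    At $p\in C_i\cap C_j$, take the local coordinates $s=q_i$ and $y=q_j$. Up to a unit, $Q^2\,\dd f$ is
    \[
        s^2y^2\,\dd f=-\ell_i(p)^2\,y^2\,\dd s-\ell_j(p)^2\,s^2\,\dd y+\cdots .
    \]
    Here $\ell_i(p)\ell_j(p)\neq0$, and $y^2$ and $s^2$ are coprime.

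    At $[v]\in C_i\cap L_i$, take the local coordinates $s=q_i$ and $y=\ell_i$. Then $f=y^2/s+g$, where $g=\sum_{j\neq i}\ell_j^2/q_j$ is regular at $[v]$. The vectors $\nabla q_i(v)=2A_iv$ and $\nabla\ell_i=u_i$ form a basis of $v^\perp$, so by Euler's identity $\nabla g(v)=2aA_iv+bu_i$ for some $a,b\in\C$. Up to a unit, $Q^2\,\dd f$ is
    \[
        s^2\,\dd f=(as^2-y^2)\,\dd s+s(2y+bs)\,\dd y+\cdots .
    \]
    These two quadratic forms are coprime unless $b^2=4a$. Suppose that $b^2=4a$. Put $t_i=-b/2$ and $x_i=u_i-t_iA_iv$, and define $t_j,x_j$ for $j\neq i$ by \eqref{eq:solve}. Then $Xv=0$, and \eqref{eq:gradient} for the indices $j\neq i$ gives
    \[
        2X^Tt=\nabla g(v)+2t_ix_i=(b+2t_i)\,u_i+2(a-t_i^2)\,A_iv=0 .
    \]
    This is a solution of \eqref{eq:lagrange} with $Q(v)=0$, contrary to Lemma~\ref{lem:reduction}(a).

    \smallskip
    In particular, $F$ has finitely many zeros. By Lemma~\ref{lem:darboux}, the number of those outside $\{Q=0\}$ is
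    \[
        (4k-1)^2-(4k-2)-4\cdot2k^2=8k^2-12k+3. \qedhere
    \]
\end{proof}

\begin{remark}
    For $k=3$, the count reads $121-10-72=39$, which is the known generic ED degree of the $3\times3$ determinant \cite[\S2]{OSS}. The condition on the minors should be compared with the criterion of Helmer and Sturmfels for generic weights on toric varieties \cite[Proposition 4.1]{HS}, applied to $\P^{k-1}\times\P^2$.
\end{remark}

\subsection{The learning degree}\label{sec:learning}

For the training loss, all the conics coincide and $f$ becomes a Rayleigh quotient.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
    Put $m_j=m(\xi^{(j)})$. For $N\geq3$ general inputs these vectors span $\R^3$, so $E=\frac1N\sum_jm_jm_j^T$ is positive definite. Completing the square shows that the loss differs by a constant from $D$, with
    \[
        A_1=\dots=A_k=E^{-1},\qquad U=\Bigl(\frac1N\sum_{j=1}^N\eta^{(j)}m_j^T\Bigr)E^{-1}.
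    \]
    Every real matrix $U$ occurs, namely for the labels $\eta^{(j)}=Um_j$. Hence $EU^TU$ has three distinct non-zero eigenvalues for general data. This is true both for general labels and, as in \cite{KLW}, for labels produced by a general quadratic map.

    The first equation in \eqref{eq:lagrange} now reads $U=X+tv^TE^{-1}$. Since $\rk U=3$, every solution has $\rk X=2$ and $0\neq Uv=(v^TE^{-1}v)\,t$. So statement (a) of Lemma~\ref{lem:reduction} holds, and therefore so does (b). The critical points of
    \[
        f(v)=\frac{v^TU^TUv}{v^TE^{-1}v}
    \]
    are the eigenlines of $EU^TU$ on which the denominator does not vanish. This matrix is similar to the real symmetric matrix $E^{1/2}U^TUE^{1/2}$. Its three eigenlines are therefore spanned by real vectors, at which the denominator is positive. By \eqref{eq:solve}, the three corresponding matrices $X$ are real.
\end{proof}

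For $k=3$, this confirms the numerical observation in \cite[Remark 6.9]{KLW}.

\section{Conclusion}

Both degrees of $\V_{(2,2,k),2}$ count the critical points of the function $\sum_i\ell_i^2/q_i$ on the projective plane. General weights give $k$ conics that meet transversally, and B\'ezout's theorem yields $8k^2-12k+3$ critical points. The training loss measures all outputs in the same metric, so the conics coincide and three critical points remain. The count relies on the kernel of $X$ being a point of a plane, and it does not replace the general formulas of \cite{DHOST,Gra} for larger architectures. Which weighted ED degrees occur for the arrangements of conics between these two extremes?

\end{document}
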